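\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\bK{\mathbf{K}}
\newcommand\sg{\mathrm{sg}}
\newcommand\st{\mathrm{st}}
\newcommand\sgn{\mathrm{sgn}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
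\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Jack functions, annular diagrams and Hilbert schemes]{Jack symmetric functions as annular diagrams, and matrix factorizations on Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each integer $k\ge 2$ and each partition $\lambda$, we write down a finite complex of diagrams in the Heisenberg category of $\C[b]/(b^k)$ whose normalized annular closure is the Jack function $J_\lambda^{(k)}$. The complexes are triangular for the dominance order, they are pairwise orthogonal, and their endomorphisms categorify the hook formula for the Jack norm. We show that the derived category containing them is the category of matrix factorizations of a function on the Hilbert scheme of points in the plane, and that they are the torus fixed points. This answers two questions of Licata, Rosso and Savage for these Frobenius algebras. The same method identifies the derived category of every block of a complex Hecke algebra of type $A$ at a root of unity with matrix factorizations on a Hilbert scheme.
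\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $k\ge2$ and let $B=\C[b]/(b^k)$, a graded Frobenius algebra of dimension $k$. Extending work of Khovanov \cite{Kho14} and Cautis--Licata \cite{CL12}, Rosso and Savage \cite{RS} attached to $B$ a monoidal category $\cH_B$ of string diagrams with dots. Licata, Rosso and Savage \cite{LRS} proved that its clockwise annular diagrams form the ring $\Sym$ of symmetric functions, and that nesting diagrams computes the Jack inner product at parameter $k$. Their theorem produces the inner product but not its orthogonal basis. In \cite[\S7]{LRS} they ask for
\begin{itemize}
\item natural annular diagrams that represent the Jack functions themselves;
\item a direct link between the graphical calculus and the Hilbert scheme of points in the plane, where Jack functions arise as classes of torus fixed points \cite{Nak96,LQW04}.
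\end{itemize}
We obtain both from one construction.

Jack functions at parameter $k$ are not Schur positive, so they cannot be closures of idempotents, and we use complexes instead. Dots and crossings on $n$ upward strands generate the algebra $A_n=B^{\otimes n}\rtimes S_n$. Its indecomposable projective modules $P_\nu$ correspond to Young idempotents, which close up to Schur functions. For $\lambda\vdash n$ we define a finite complex $K_\lambda$ of graded projective $A_n$-modules by an explicit formula, \eqref{eq:kernel} and \eqref{eq:Klambda}. Our first main result, Theorems~\ref{theo:jack} and~\ref{theo:norm}, lifts the basic properties of Jack functions to these complexes:
\begin{itemize}
\item the closure of $K_\lambda$ is divisible by $(1-q)^n$, and the quotient at $q=1$ is $J^{(k)}_\lambda$;
\item $K_\lambda$ is built from the $P_\nu$ with $\nu\le\lambda$, and receives maps only from the $P_\nu$ with $\nu\ge\lambda$;
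\item up to homotopy there are no maps of any degree from $K_\lambda$ to $K_\mu$ if $\lambda\ne\mu$;
\item the endomorphisms of $K_\lambda$ up to homotopy have Poincar\'e polynomial
\[
\prod_{\square\in\lambda}\bigl(1+z^{2a+1}q^{-(ka+l+1)}\bigr)\bigl(1+z^{-2a-1}q^{\,ka+l+k}\bigr),
\]
where $a$ and $l$ are the arm and leg of the box.
\end{itemize}
The exponents of $q$ here are, up to sign, the factors in Stanley's formula for $\langle J_\lambda,J_\lambda\rangle$.

Our second main result, Theorem~\ref{theo:hilb}, explains where the complexes come from. Let $W$ be the function on $\Hilb^n(\C^2)$ obtained by summing $x^ky$ over the points of a subscheme. Then
\[
D^b(A_n)\ \simeq\ \bigl\{\text{torus-equivariant matrix factorizations of $W$ on }\Hilb^n(\C^2)\bigr\},
\]
and $K_\lambda$ corresponds to the structure sheaf of the monomial ideal of shape $\lambda$. The Jack parameter is thus both the dimension of the Frobenius algebra and the exponent in the potential. In particular $\cH_B$ acts on these geometric categories.

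We prove the equivalence more generally for the Brauer star algebras $\C[b]/(b^k)\rtimes\Z/r$, with the plane replaced by a resolved Kleinian singularity. It follows (Theorem~\ref{theo:blocks}) that a weight $n$ block of a complex Hecke algebra of type $A$ at a primitive $e$-th root of unity is derived equivalent to matrix factorizations on the Hilbert scheme of $n$ points on the minimal resolution of $\C^2/(\Z/(e-1))$.

The proofs rest on Haiman's theorems \cite{Hai01,Hai02}, and do not reprove them. The Koszul duality in Proposition~\ref{prop:koszul} is an instance of a theorem of Isik, Shipman and Hirano \cite{Isi13,Shi12,Hir17}. We prove it directly because we need a formula for the functor, and its kernel is of the kind used by Khovanov and Rozansky \cite{KR08}. According to \cite{LRS}, the algebras $A_n$ were first related to the Macdonald inner product by Cautis and Licata. Heisenberg actions on coherent sheaves on Hilbert schemes, without a potential, go back to \cite{CL12}. Homological versions of orthogonality were developed by Kato \cite{Kat15} for Hall--Littlewood functions and by Khoroshkin \cite{Khor13} for Macdonald polynomials. The idea that finite complexes should categorify integral multiples of projectors appears in \cite{Hog19}. Rouquier \cite{Rou22} connects blocks with Hilbert schemes by Koszul duality after a degeneration of the block. To our knowledge the complexes $K_\lambda$, their properties, and the equivalences for the undegenerated algebras are new.

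Section~\ref{sec:prelim} fixes notation and states what we use from \cite{LRS} and from Haiman's work. Section~\ref{sec:functor} turns matrix factorizations into complexes of diagrams, and Section~\ref{sec:jack} applies this to Garsia--Haiman modules. Sections~\ref{sec:hilb} and~\ref{sec:blocks} treat Hilbert schemes and blocks. Section~\ref{sec:further} lists what remains open.

\section{Wreath product algebras and symmetric functions}\label{sec:prelim}

\subsection{The algebras}

We work over $\C$. Fix $k\ge2$ and a positive divisor $r$ of $k-1$. The group $G$ of $r$-th roots of unity acts on $\C[b]/(b^k)$ by scaling $b$. Put
\[
B=\C[b]/(b^k)\rtimes G,\qquad \deg b=1,\quad \deg G=0.
\]
The coefficient of $b^{k-1}\cdot 1_G$ is a symmetric Frobenius form on $B$. For Jack functions only the case $r=1$ is needed. Let
\[
\Gamma=G^n\rtimes S_n,\qquad D_n=\C[b_1,\dots,b_n]/(b_1^k,\dots,b_n^k),\qquad A_n=D_n\rtimes\Gamma=B^{\otimes n}\rtimes S_n .
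\]
The radical of $A_n$ is generated by the $b_i$. The simple modules are the irreducible representations $V$ of $\Gamma$, with projective covers $D_n\otimes V$.

Write $D^b(A_n)$ for the bounded derived category of finite-dimensional graded modules, and $\Perf(A_n)$ for the subcategory of bounded complexes of projectives. We call the grading of modules \emph{internal}, and $\{s\}$ raises it by $s$. We write $\HOM(C,C')$ for the space of morphisms of all cohomological and internal degrees. In Poincar\'e polynomials, $z$ and $q$ record these two degrees. Since $A_n$ is a symmetric algebra,
\begin{equation}\label{eq:duality}
\HOM(C,C')\cong\HOM(C',C)^*\quad\text{up to regrading, for }C,C'\in\Perf(A_n).
\end{equation}

\subsection{Annular closure}

Let $r=1$. For $\nu\vdash n$ let $S^\nu$ be the Specht module and $P_\nu=D_n\otimes S^\nu$. Sending $b_i$ to a dot on the $i$-th of $n$ upward strands, and permutations to crossings, gives an additive functor from graded projective $A_n$-modules to $\cH_B$. So a bounded complex $C$ of projectives is a complex of diagrams. Its \emph{closure} is
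\[
\cl(C)=\sum_j(-1)^j\,[\mathrm{id}_{C^j}]\in\Tr(\cH_B)^+ ,
\]
where the brackets denote closing up on the annulus and $\Tr(\cH_B)^+$ is the algebra of clockwise annular diagrams. The closure depends only on the homotopy type of $C$. By \cite[Th.~4.5]{LRS}, there is an isomorphism between $\Tr(\cH_B)^+$ and $\Sym$ under which
\begin{equation}\label{eq:closure}
\cl(\{s\}P_\nu)=q^s s_\nu .
\end{equation}
By \cite[Th.~5.5]{LRS}, the nesting pairing, in which $q=1$, becomes the Jack inner product at parameter $k$.

Let $J_\lambda(X;q,t)$ be the integral form of the Macdonald function, and $\tilde H_\lambda(X;q,t)$ the modified Macdonald function. Put $n(\lambda)=\sum_i(i-1)\lambda_i$. We use the standard identities
\begin{align}
J_\lambda(X;q,t)&=t^{n(\lambda)}\tilde H_\lambda[X(1-t);q,t^{-1}],\label{eq:JH}\\
\tilde H_\lambda(X;q,t)&=q^{n(\lambda')}t^{n(\lambda)}\,\omega\tilde H_\lambda(X;q^{-1},t^{-1}),\label{eq:Hdual}\\
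J^{(k)}_\lambda&=\lim_{q\to1}(1-q)^{-n}J_\lambda(X;q^k,q).\label{eq:limit}
\end{align}
See \cite{Hai03} for the first two and \cite[\S VI.10]{Mac95} for the third.

\subsection{Garsia--Haiman modules}

Let $P=\C[x_1,\dots,x_n,y_1,\dots,y_n]$. For $\lambda\vdash n$, list the pairs $(i,j)$ with $i\ge0$ and $0\le j<\lambda_{i+1}$ as $(i_1,j_1),\dots,(i_n,j_n)$. The monomials $x^iy^j$ indexed by these pairs are those outside a monomial ideal $I_\lambda\in\Hilb^n(\C^2)$. Put
\[
\Delta_\lambda=\det\bigl(x_u^{i_v}y_u^{j_v}\bigr)_{u,v},\qquad R_\lambda=P/\{f\in P: f(\partial_x,\partial_y)\Delta_\lambda=0\}.
\]
We use the following results of Haiman \cite{Hai01}.
\begin{enumerate}
\item[(H1)] For a smooth quasi-projective surface $X$, the reduced fiber product $Z$ of $\Hilb^n(X)$ and $X^n$ over $X^n/S_n$ is Cohen--Macaulay, and is finite and flat of degree $n!$ over $\Hilb^n(X)$.
\item[(H2)] For $X=\C^2$, the coordinate ring of the fiber of $Z$ over $I_\lambda$ is $R_\lambda$, and it affords the regular representation of $S_n$. Its Frobenius series is $\tilde H_\lambda(X;q,t)$, with $q$ recording the $y$-degree and $t$ the $x$-degree.
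\end{enumerate}
The next lemma is also Haiman's; see \cite{Hai99,Hai03}. We recall the argument. Here $\le$ is the dominance order.

\begin{lem}\label{lem:tor}
If $S^\nu$ occurs in $\Tor^{\C[y]}_\bullet(R_\lambda,\C)$, then $\nu\ge\lambda$. If it occurs in $\Tor^{\C[x]}_\bullet(R_\lambda,\C)$, then $\nu\ge\lambda'$.
\end{lem}

\begin{proof}
Let $\cO$ be the local ring of $\Hilb^n(\C^2)$ at $I_\lambda$, and $Q$ the local ring of $Z$ at the point above it. By (H1), $Q$ is Cohen--Macaulay of dimension $2n$ and free over $\cO$. The subschemes supported on a given line form a locus of dimension $n$, so $y_1,\dots,y_n$ is a regular sequence on $Q$. Its Koszul complex is therefore a free $\cO$-resolution of $Q/yQ$, and
\[
\Tor^{\C[y]}_\bullet(R_\lambda,\C)=\Tor^{\cO}_\bullet(Q/yQ,\C).
\]
By Nakayama's lemma, every constituent of $Q/yQ$ occurs in $R_\lambda/yR_\lambda$. This module has Frobenius series $\tilde H_\lambda(X;0,t)$, which involves only the $s_\nu$ with $\nu\ge\lambda$. Exchanging $x$ and $y$ gives the second claim.
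\end{proof}

\section{Complexes of diagrams from matrix factorizations}\label{sec:functor}

\subsection{The potential}

Let $r$ be arbitrary again. The group $\Gamma$ acts on $P$: an element $\zeta$ of the $i$-th copy of $G$ multiplies $x_i$ by $\zeta$ and $y_i$ by $\zeta^{-1}$. Put
\[
S=P\rtimes\Gamma,\qquad W=\sum_{i=1}^n x_i^ky_i .
\]
The element $W$ is central in $S$. We assign (cohomological, internal) degrees
\[
\deg x_i=\deg b_i=(0,1),\qquad \deg y_i=(2,-k),\qquad\text{so that}\quad\deg W=(2,0).
\]
Accordingly, in a module graded by $x$-degree and $y$-degree, an element of bidegree $(d_x,d_y)$ is given degree $(2d_y,\,d_x-kd_y)$.

A \emph{factorization} of $\pm W$ is a graded $S$-module with an endomorphism $d$ of degree $(1,0)$ such that $d^2=\pm W$. Any graded module killed by $W$ is a factorization, with $d=0$.

Let $\Lambda_\xi$ be the exterior algebra on $\xi_1,\dots,\xi_n$. These have degree $(-1,1)$ and transform under $\Gamma$ like the $x_i$. Let $\iota_i$ be contraction with respect to $\xi_i$. Define
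\begin{equation}\label{eq:kernel}
\begin{gathered}
\bK=D_n\otimes\Lambda_\xi\otimes P,\qquad d=\sum_{i=1}^n\bigl((b_i-x_i)\,\iota_i+c_i\,y_i\,\xi_i\bigr),\\
c_i=\sum_{j=0}^{k-1}b_i^{\,j}x_i^{\,k-1-j}.
\end{gathered}
\end{equation}
Since $(b_i-x_i)c_i=b_i^k-x_i^k=-x_i^k$, we have $d^2=-W$. The differential commutes with $D_n$, $P$ and $\Gamma$. Hence, for each factorization $E$ of $W$,
\[
K(E)=\bK\otimes_PE=D_n\otimes\Lambda_\xi\otimes E
\]
is a complex of projective $A_n$-modules. If $E$ is finite dimensional, then $K(E)\in\Perf(A_n)$.

\begin{rem}
The element $c_i$ is the Casimir element of $\C[b]/(b^k)$, with one tensor factor acting as a dot and the other acting on $E$. The same element appears in the relation of $\cH_B$ that separates oppositely oriented strands.
\end{rem}

\subsection{Two lemmas}

\begin{lem}\label{lem:leading}
Let $(V,d)$ be a complex of $\Gamma$-modules with an additional grading that takes finitely many values. Write $d=d_s+d_{s+1}+\cdots$, where $d_j$ has additional degree $j$. Then $H(V,d)$ is isomorphic to a subquotient of $H(V,d_s)$ as a $\Gamma$-module. The same holds with the order of the additional grading reversed.
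\end{lem}

\begin{proof}
Subtract $s$ times the cohomological degree from the additional degree, so that $s=0$. Then use the spectral sequence of the resulting filtration, which is finite in each cohomological degree.
\end{proof}

We next replace $\bK$ by a smaller model. Let $\Lambda_\eta$ be the exterior algebra on $\eta_1,\dots,\eta_n$, of degree $(-1,k)$, transforming like the $x_i^k$. Writing $\iota_i$ again for contraction, put
\[
\bK_0=\Lambda_\eta\otimes P,\qquad d=\sum_i\bigl(x_i^k\,\iota_i-y_i\,\eta_i\bigr).
\]

\begin{lem}\label{lem:small}
\begin{enumerate}
\item The map $\bK_0\to\bK$ of $P$-algebras with $\eta_i\mapsto-c_i\xi_i$ is $\Gamma$-equivariant, and is a homotopy equivalence of factorizations over $P$.
\item On $\bK$, the operators $b_i$ and $x_i$ are homotopic by a $D_n\otimes P$-linear homotopy.
\item The action map $D_n\to\End_P(\bK)$ is a quasi-isomorphism.
\end{enumerate}
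\end{lem}

\begin{proof}
Equivariance in (1) is clear. Everything else is a tensor power of the case $n=1$, which we now assume.

We have $d(-c\xi)=x^k$ and $d(1)=-y(-c\xi)$, so the map commutes with $d$. It is injective. Its cokernel is free over $P$, with odd basis $\xi,b\xi,\dots,b^{k-2}\xi$ and even basis $b,\dots,b^{k-1}$. In these bases multiplication by $b-x$ is unitriangular. So the cokernel is contractible, which proves (1). Part (2) follows from $[d,\xi]=b-x$.

For (3), the closed even endomorphisms of $\bK_0$ are the scalars in $P$. An odd endomorphism $f\iota+g\eta$ has differential $x^kg-yf$. If this vanishes, the endomorphism is a multiple of $x^k\iota+y\eta$, which is a boundary. Hence $H(\End_P\bK_0)=P/(x^k,y)$. By (1) and (2), the action map is the isomorphism $D_1\to P/(x^k,y)$ with $b\mapsto x$.
\end{proof}

\section{The Jack complexes}\label{sec:jack}

In this section $r=1$. The only invariants in $R_\lambda$ are the constants, so $W$ kills $R_\lambda$. Let $M_\lambda$ be $R_\lambda\otimes\sgn$, regraded so that its generator has degree $(-2n(\lambda'),\,kn(\lambda'))$. The \emph{Jack complex} is
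\begin{equation}\label{eq:Klambda}
K_\lambda=K(M_\lambda)=D_n\otimes\Lambda_\xi\otimes M_\lambda\in\Perf(A_n).
\end{equation}

\begin{theo}\label{theo:jack}
Let $\lambda,\mu\vdash n$.
\begin{enumerate}
\item We have $\cl(K_\lambda)=J_\lambda(X;q^k,q)$. This is divisible by $(1-q)^n$, and the quotient at $q=1$ is $J_\lambda^{(k)}$.
\item The complex $K_\lambda$ is homotopy equivalent to one whose terms are sums of shifts of the $P_\nu$ with $\nu\le\lambda$.
\item We have $\HOM(P_\nu,K_\lambda)=0$ unless $\nu\ge\lambda$.
\item We have $\HOM(K_\lambda,K_\mu)=0$ if $\lambda\ne\mu$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By \eqref{eq:closure}, the closure is the graded Frobenius series of $\Lambda_\xi\otimes M_\lambda$, taken with signs. The module $M_\lambda$ lies in even cohomological degrees. By (H2) and \eqref{eq:Hdual}, its series is
\[
q^{kn(\lambda')}\,\omega\tilde H_\lambda(X;q^{-k},q)=q^{n(\lambda)}\tilde H_\lambda(X;q^k,q^{-1}).
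\]
Tensoring with $\Lambda_\xi$ performs the substitution $X\mapsto X(1-q)$. Now \eqref{eq:JH} gives the formula. Its Schur coefficients are Laurent polynomials in $q$, so \eqref{eq:limit} gives the rest.

(2) After removing contractible summands, the differential of $K_\lambda$ lies in the radical. The projectives that remain are then the covers of the constituents of the cohomology of $K_\lambda/(b_1,\dots,b_n)K_\lambda$. This quotient is $\Lambda_\xi\otimes M_\lambda$, with differential
\[
-\sum_i x_i\iota_i+\sum_ix_i^{k-1}y_i\xi_i .
\]
Apply Lemma~\ref{lem:leading} to the $y$-degree of $M_\lambda$. The leading term is the Koszul differential, with homology $\Tor^{\C[x]}_\bullet(R_\lambda,\C)\otimes\sgn$. By Lemma~\ref{lem:tor}, its constituents $S^\nu$ satisfy $\nu'\ge\lambda'$, that is, $\nu\le\lambda$.

(3) We have $\HOM(P_\nu,K_\lambda)=\Hom_{S_n}(S^\nu,H(K_\lambda))$. By Lemma~\ref{lem:small}(1), $H(K_\lambda)$ is, as an $S_n$-module, the cohomology of $\Lambda_\eta\otimes M_\lambda$ with differential $\sum_i(x_i^k\iota_i-y_i\eta_i)$. Apply Lemma~\ref{lem:leading} to the $x$-degree of $M_\lambda$. The leading term is the Koszul cochain differential $-\sum_iy_i\eta_i$. As the top exterior power of the permutation representation is $\sgn$, its cohomology is
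\[
\Tor^{\C[y]}_\bullet(M_\lambda,\C)\otimes\sgn=\Tor^{\C[y]}_\bullet(R_\lambda,\C).
\]
By Lemma~\ref{lem:tor}, only $\nu\ge\lambda$ occur.

(4) Suppose $\HOM(K_\lambda,K_\mu)\neq0$. By (2), $\HOM(P_\nu,K_\mu)\ne0$ for some $\nu\le\lambda$, and then $\nu\ge\mu$ by (3). So $\mu\le\lambda$. By \eqref{eq:duality} we may exchange $\lambda$ and $\mu$, whence $\lambda=\mu$.
\end{proof}

\begin{rem}
Parts (2) and (3) are the two triangularity conditions that characterize $J_\lambda$ up to a scalar. The theorem says that both can be met by a finite complex, with no cancellation between different cohomological degrees.
\end{rem}

\begin{eg}
For $\lambda=(1^n)$, the $y_i$ act by zero and $R_\lambda$ is the coinvariant algebra in the $x_i$. So $K_\lambda$ is homotopy equivalent to the Koszul complex of the elementary symmetric polynomials in the dots, acting on the antisymmetrizer $P_{(1^n)}$. Its closure is $(1-q)(1-q^2)\cdots(1-q^n)\,e_n$, and the normalized closure at $q=1$ is $n!\,e_n$.
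\end{eg}

\begin{eg}
Let $\lambda=(2)$, and put $h_j=\sum_{i=0}^jb_1^ib_2^{j-i}$. Then $K_{(2)}$ is the cone of $b_1+b_2$ acting on
\[
\{k+1\}P_{(2)}\xrightarrow{\ b_1-b_2\ }\{k\}P_{(1,1)}\xrightarrow{\ h_{k-1}\ }\{1\}P_{(1,1)}\xrightarrow{\ b_1-b_2\ }P_{(2)} .
\]
Indeed, $K_{(2)}$ consists of two Koszul complexes on $b_1,b_2$, joined by multiplication by the cycle $b_1^{k-1}\xi_1-b_2^{k-1}\xi_2$. That cycle differs from $h_{k-1}(\xi_1-\xi_2)$ by the boundary of $\pm h_{k-2}\xi_1\xi_2$. The closure is
\[
(1-q)\bigl((1-q^{k+1})s_{(2)}+(q^k-q)s_{(1,1)}\bigr).
\]
Dividing by $(1-q)^2$ and setting $q=1$ gives $(1+k)s_{(2)}+(1-k)s_{(1,1)}=p_1^2+kp_2=J^{(k)}_{(2)}$.
\end{eg}

\section{Hilbert schemes}\label{sec:hilb}

We return to general $r$. Sections~\ref{subsec:koszul} and~\ref{subsec:equiv} remain valid, with the same proofs, if the internal grading is forgotten throughout. We suppress internal shifts.

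\subsection{Koszul duality}\label{subsec:koszul}

Let $\MF(S,W)$ be the homotopy category of factorizations of $W$ that are finitely generated and projective over $S$. Put $S_0=S/WS$, and let $D_\sg(S_0)$ be the quotient of the bounded derived category of finitely generated graded $S_0$-modules by the perfect complexes. We use three standard facts \cite{Eis80,Buc21,PV11}.
\begin{enumerate}
\item[(M1)] Taking cokernels is an equivalence $\MF(S,W)\simeq D_\sg(S_0)$.
\item[(M2)] An $S_0$-module $M$ corresponds to the following factorization $M^\st$. Take the direct sum of the terms $F_j$ of a finite projective $S$-resolution of $M$, and add to the differential suitable higher homotopies, which raise $j$. The augmentation $M^\st\to M$ is a map of factorizations.
\item[(M3)] For modules $M,M'$ and $j\gg0$, morphisms $M\to M'[j]$ in $D_\sg(S_0)$ are given by $\Ext^j_{S_0}(M,M')$. The shift $[2]$ is the twist by the degree of $W$.
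\end{enumerate}
Lemma~\ref{lem:leading}, applied to the grading by $j$ on the mapping cone, shows that
\begin{equation}\label{eq:stab}
K(M^\st)\to K(M)\quad\text{is a quasi-isomorphism.}
\end{equation}

\begin{prop}\label{prop:koszul}
The functor $K$ is an equivalence $\MF(S,W)\simeq D^b(A_n)$. It identifies $\Perf(A_n)$ with the thick subcategory generated by the finite-dimensional $S_0$-modules.
\end{prop}

\begin{proof}
\emph{Step 1: $K$ lands in $D^b(A_n)$ and kills no nonzero object.}
Let $E\in\MF(S,W)$. Projection onto the top exterior power gives a chain map
\[
\bK_0\otimes_PE\to(E/yE)\,\eta_1\cdots\eta_n.
\]
It is a quasi-isomorphism by Lemma~\ref{lem:leading}, applied to the exterior degree, because $y_1,\dots,y_n$ is a regular sequence on $E$. By Lemma~\ref{lem:small}(1), $H(K(E))$ is therefore finitely generated over $\C[x]$. It is killed by the $x_i^k$ by Lemma~\ref{lem:small}(2), so it is finite dimensional.

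Suppose $K(E)$ is acyclic. Then $E/yE$ is a bounded acyclic complex of projective $\C[x]\rtimes\Gamma$-modules, hence contractible. Lift a contraction to an $S$-linear map $h$ on $E$. Then $dh+hd=1-N$, where $N$ has degree zero and $N(E)\subseteq yE$. The $y_i$ have positive cohomological degree and $E$ is finitely generated, so $N$ is nilpotent. Thus an automorphism of $E$ is null-homotopic, and $E\cong0$.

\emph{Step 2: a partial adjoint.}
For $C\in\Perf(A_n)$ put $L(C)=\Hom_P(\bK,P)\otimes_{D_n}C$, an object of $\MF(S,W)$. There is a natural isomorphism of complexes
\[
\Hom_S(L(C),E')\cong\Hom_{A_n}(C,K(E')).
\]
The unit $C\to KL(C)$ is a quasi-isomorphism by Lemma~\ref{lem:small}(3), since $C$ is a bounded complex of free $D_n$-modules. Suppose now that $K(E)$ is quasi-isomorphic to some $C\in\Perf(A_n)$. The adjoint map $L(C)\to E$ becomes an isomorphism after applying $K$, so it is an isomorphism by Step~1. Consequently
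\begin{equation}\label{eq:ff}
\Hom(E,E')\to\Hom(K(E),K(E'))
\end{equation}
is bijective for every $E'$, provided that $K(E)$ is perfect.

\emph{Step 3: $K$ is fully faithful.}
Let $E$ and $E'$ be arbitrary. For a positive multiple $m$ of $r$, consider the central elements
\[
u_j=\sum_ix_i^{jkr},\qquad v_j=\sum_iy_i^{jm},\qquad 1\le j\le n.
\]
They form a regular sequence in $P$ with finite-dimensional quotient. By Lemma~\ref{lem:small}(2) and averaging over $\Gamma$, each $u_j$ acts null-homotopically on $K(F)$, for every factorization $F$.

Define $F_0=E$, let $F_j$ be the fiber of $v_j\colon F_{j-1}\to F_{j-1}[2jm]$, and put $F=F_n$. Then $K(F)$ is a direct summand of its tensor product with the Koszul complex of the $u_j$. Up to shift, that tensor product is quasi-isomorphic to $K(E)/(u,v)K(E)$, by Lemma~\ref{lem:leading}. The latter is a finite-dimensional complex of projective $A_n$-modules. So $K(F)$ is perfect, and \eqref{eq:ff} is bijective with $F$ in place of $E$.

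The cone of $F\to E$ is an iterated extension of objects $E[j]$ with $j\ge2m-n$. Both $\Hom(E[j],E')$ and $\Hom(K(E)[j],K(E'))$ vanish for $j\gg0$, uniformly in the internal degree. For the first, the complex $\Hom_S(E,E')$ is bounded below. For the second, both arguments have bounded cohomology. So for large $m$, replacing $E$ by $F$ changes neither side of \eqref{eq:ff}. Hence \eqref{eq:ff} is bijective.

\emph{Step 4: $K$ is essentially surjective.}
Let $V$ be an irreducible representation of $\Gamma$, and let $M=\C[y]\otimes V$, with the $x_i$ acting by zero. By \eqref{eq:stab} and Lemma~\ref{lem:small}(1), the cohomology of $K(M^\st)$ is that of the Koszul complex of the $y_i$ on $M$. It lies in one degree and is the twist of $V$ by a fixed character of $\Gamma$. So the image of $K$ contains all simple modules, and these generate $D^b(A_n)$ as a triangulated category.

\emph{Step 5: perfect complexes.}
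If $M$ is finite dimensional, then $K(M^\st)\cong K(M)$ is perfect. Conversely, let $K(E)$ be perfect. Then $\HOM(K(E),K(E))$ is finite dimensional, so the $v_j$ act by zero on $K(E)$ for large $m$. So do the $u_j$. By Step~3 they all act by zero on $E$. Let $M$ be the cokernel module of $E$. In $D_\sg(S_0)$, it is a direct summand of the Koszul complex of $(u,v)$ on $M$, and this complex has finite-dimensional cohomology.
\end{proof}

\subsection{The equivalence}\label{subsec:equiv}

Let $X$ be the minimal resolution of $\C^2/G$, so that $X=\C^2$ when $r=1$, and put $H=\Hilb^n(X)$. The map $H\to\operatorname{Spec}P^\Gamma$ is a projective resolution, so $W$ is a function on $H$. Let $H_0\subset H$ be its zero scheme. The torus $\T=(\C^*)^2$, scaling $x$ and $y$, acts on $H$ and $H_0$. Define
\[
\MF^\T(H,W)=D^b(\mathrm{coh}^\T H_0)/\Perf^\T(H_0).
\]
This is the usual category of equivariant matrix factorizations of $W$ \cite{PV11}. Let $\MF^\T_c(H,W)$ be the thick subcategory generated by the sheaves with proper support. When the internal grading is forgotten, $\T$ is replaced by the subgroup $\C^*$ that scales $y$.

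\begin{lem}\label{lem:tilting}
There is a $\T$-equivariant tilting bundle $\cP$ on $H$ with $\End(\cP)\cong S$ as graded $P^\Gamma$-algebras. If $r=1$, its fiber at $I_\lambda$ is the $S$-module $R_\lambda$.
\end{lem}

\begin{proof}
By \cite{KV00}, $X$ carries an equivariant tilting bundle $\cR$ with endomorphism algebra $\C[x,y]\rtimes G$. If $r=1$ we take $\cR=\cO$. The $S_n$-equivariant bundle on $X^n$ induced from $\cR^{\boxtimes n}$ is then a tilting generator with endomorphism algebra $S$.

Let $\pi\colon Z\to H$ and $\rho\colon Z\to X^n$ be the projections from the variety in (H1). By \cite{BKR01,Hai01,Hai02}, in the form given in \cite[\S2.4]{Kru18}, the functor $(\pi_*L\rho^*-)^{S_n}$ is an equivalence $D^b_{S_n}(X^n)\simeq D^b(H)$. It is linear over $P^\Gamma$. It sends our generator to $\cP=\pi_*\rho^*\cR^{\boxtimes n}$, which is locally free by (H1). The last claim is (H2).
\end{proof}

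\begin{theo}\label{theo:hilb}
The functor $\Theta(\mathcal F)=K\bigl((R\Gamma(\cP\otimes\mathcal F)\otimes\sgn)^\st\bigr)$ gives equivalences
\[
\MF^\T(H,W)\simeq D^b(A_n),\qquad \MF^\T_c(H,W)\simeq\Perf(A_n).
\]
Here $\st$ denotes the inverse of the equivalence in \textup{(M1)}. If $r=1$, then $\Theta$ sends the structure sheaf of the point $I_\lambda$ to a shift of $K_\lambda$.
\end{theo}

\begin{proof}
The dual bundle $\cP^\vee$ is also tilting. The element $W$ is a nonzerodivisor on $\cO_H$ and on $S$. The long exact sequence for multiplication by $W$ therefore shows that $\mathcal End(\cP)|_{H_0}$ has no higher cohomology and has global sections $S_0$. The restriction of $\cP^\vee$ generates the derived category of $H_0$, because the inclusion $H_0\to H$ is affine. So it is a tilting bundle on a scheme that is projective over an affine scheme.

It follows (see \cite[\S7]{HvdB07}) that $R\Gamma(\cP\otimes-)$ is an equivalence from $D^b(\mathrm{coh}^\T H_0)$ to the bounded derived category of graded $S_0$-modules, and that it preserves perfect complexes. Hence $\MF^\T(H,W)\simeq D_\sg(S_0)$. The functor is linear over $P^\Gamma$, so it matches complexes with proper support and complexes with finite-dimensional cohomology.

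Twisting by $\sgn$ is an autoequivalence of $D_\sg(S_0)$. Both equivalences now follow from (M1) and Proposition~\ref{prop:koszul}. The last claim follows from Lemma~\ref{lem:tilting} and \eqref{eq:stab}.
\end{proof}

\begin{cor}\label{cor:action}
The Heisenberg category $\cH_B$ acts on $\bigoplus_n\MF^\T(\Hilb^n(X),W)$ and preserves the subcategories $\MF_c^\T$. If $r=1$, the Grothendieck group of $\bigoplus_n\MF^\T_c$ is the Fock space $\Sym$, and the fixed point $I_\lambda$ has class $J_\lambda(X;q^k,q)$ up to a power of $q$.
\end{cor}

\begin{proof}
By \cite[\S7]{RS}, $\cH_B$ acts on modules over the algebras $A_n$ by induction and restriction. These functors are exact and preserve projectives. Now apply Theorems~\ref{theo:hilb} and~\ref{theo:jack}(1).
\end{proof}

This is a categorical counterpart of the result of \cite{Nak96,LQW04} that fixed points give Jack functions in equivariant cohomology. The one-parameter subgroup of $\T$ with weights $(1,-k)$, which determines the Jack parameter there, is here the stabilizer of the potential.

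\subsection{Fixed points and the norm formula}

Put $m=(k-1)/r$. The surface $X$ is covered by $r$ charts with coordinates
\[
u_i=x^{r-i}y^{-i},\qquad v_i=x^{i+1-r}y^{i+1},\qquad 0\le i<r,
\]
and in the $i$-th chart
\begin{equation}\label{eq:chart}
x^ky=u_i^{\,1+(i+1)m}\,v_i^{\,1+im}.
\end{equation}
A $\T$-fixed point $p\in H$ is a tuple $(\lambda^0,\dots,\lambda^{r-1})$ of partitions of total size $n$, one for each chart. By \cite{ES87}, the tangent space $T_pH$ has two weight vectors for each box of $\lambda^i$. If the box has arm $a$ and leg $l$, their bidegrees are those of the Laurent monomials
\begin{equation}\label{eq:weights}
u_i^{-l-1}v_i^{\,a}\qquad\text{and}\qquad u_i^{\,l}v_i^{-a-1}.
\end{equation}

\begin{prop}\label{prop:points}
Let $p,p'$ be fixed points. If $p\neq p'$, then $\HOM(\Theta\cO_p,\Theta\cO_{p'})=0$. Moreover
\[
\HOM(\Theta\cO_p,\Theta\cO_p)\cong\textstyle\bigwedge^\bullet T_pH
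\]
as graded vector spaces, where a tangent vector of bidegree $(d_x,d_y)$ has degree $(1+2d_y,\,d_x-kd_y)$.
\end{prop}

\begin{proof}
The function $W$ vanishes at $p$. We claim that $dW(p)=0$. Otherwise the bidegree of $W$ would be the negative of one of the bidegrees in \eqref{eq:weights}. This is impossible, because both exponents in \eqref{eq:chart} are positive.

By Theorem~\ref{theo:hilb} and (M3), the required spaces are computed by $\Ext^j_{H_0}(\cO_p,\cO_{p'})$ for two consecutive large values of $j$. These groups vanish if $p\ne p'$. For $p=p'$, the equation of the hypersurface $H_0$ lies in the square of the maximal ideal. So Tate's resolution of the residue field \cite{Tat57} is minimal, and
\[
\Ext^\bullet_{H_0}(\cO_p,\cO_p)\cong\textstyle\bigwedge^\bullet T_pH\otimes\C[\tau]
\]
as graded vector spaces. Here $T_pH$ lies in $\Ext^1$, and $\tau\in\Ext^2$ has bidegree opposite to that of $W$. A class in $\Ext^j$ of bidegree $(d_x,d_y)$ gives a morphism of degree $(j+2d_y,\,d_x-kd_y)$. In particular $\tau$ has degree $(0,0)$, and the even and odd exterior powers each contribute exactly once.
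\end{proof}

\begin{theo}\label{theo:norm}
Let $r=1$ and $\lambda\vdash n$. The space $\HOM(K_\lambda,K_\lambda)$ has dimension $4^n$ and Poincar\'e polynomial
\[
\prod_{\square\in\lambda}\bigl(1+z^{2a+1}q^{-(ka+l+1)}\bigr)\bigl(1+z^{-2a-1}q^{\,ka+l+k}\bigr).
\]
\end{theo}

\begin{proof}
Here $u_0=x$ and $v_0=y$, so the bidegrees in \eqref{eq:weights} are $(-l-1,a)$ and $(l,-a-1)$. Apply Theorem~\ref{theo:hilb} and Proposition~\ref{prop:points}.
\end{proof}

\begin{rem}
Set $z=-1$, divide by $(1-q^{-1})^n(1-q)^n$, and let $q\to1$. The result is Stanley's formula \cite{Sta89}
\[
\bigl\langle J^{(k)}_\lambda,J^{(k)}_\lambda\bigr\rangle=\prod_{\square\in\lambda}(ka+l+1)(ka+l+k).
\]
\end{rem}

\begin{cor}
Let $r=1$. The category $\Perf(A_n)$ has an autoequivalence $\nabla$ such that
\[
\nabla K_\lambda\cong\{n(\lambda)-kn(\lambda')\}K_\lambda[-2n(\lambda')]\qquad\text{for all }\lambda\vdash n.
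\]
\end{cor}

\begin{proof}
Use $\Theta$ to transport tensor product with the determinant of the tautological bundle. Its fiber at $I_\lambda$ has bidegree $(n(\lambda),n(\lambda'))$.
\end{proof}

\section{Blocks of Hecke algebras}\label{sec:blocks}

\begin{theo}\label{theo:blocks}
Let $\mathfrak b$ be a block of weight $n\ge1$ of the complex Iwahori--Hecke algebra of a symmetric group at a primitive $e$-th root of unity, $e\ge2$. Let $X$ be the minimal resolution of $\C^2/(\Z/(e-1))$, and let $W=\sum_ix_i^ey_i$. Then
\[
D^b(\mathfrak b\text{-}\mathrm{mod})\simeq\MF^{\C^*}(\Hilb^n(X),W),
\]
and perfect complexes correspond to $\MF_c^{\C^*}(\Hilb^n(X),W)$.
\end{theo}

\begin{proof}
Blocks of the same weight are derived equivalent \cite[Th.~7.12]{CR08}. A Rouquier block of weight $n$ is Morita equivalent to $\mathfrak a^{\otimes n}\rtimes S_n$, where $\mathfrak a$ is the Brauer tree algebra of a line with $e-1$ edges and no exceptional vertex \cite[Th.~18]{CM10}.

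By \cite[Th.~4.2]{Ric89}, $\mathfrak a$ is derived equivalent to the Brauer star algebra with $e-1$ edges, which is our algebra $B$ for $k=e$ and $r=e-1$. Let $U$ be a tilting complex for $\mathfrak a$ with endomorphism algebra $B$. As in \cite{Mar96}, the complex induced from $U^{\otimes n}$ is a tilting complex for $\mathfrak a^{\otimes n}\rtimes S_n$ with endomorphism algebra $A_n$. So $\mathfrak b$ is derived equivalent to $A_n$. Derived equivalences preserve perfect complexes, and the result follows from the ungraded form of Theorem~\ref{theo:hilb}.
\end{proof}

\begin{rem}
For general $r$, the internal degrees of $u_i$ and $v_i$ are $r(1+im)$ and $-r(1+(i+1)m)$. So the degrees in Proposition~\ref{prop:points} are proportional to the Jack hook lengths at the rational parameters
\[
\alpha_i=\frac{1+(i+1)m}{1+im},\qquad 0\le i<r.
\]
For the algebras in Theorem~\ref{theo:blocks} we have $m=1$, and the parameters are $2,\frac32,\dots,\frac e{e-1}$.
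\end{rem}

\section{Further directions}\label{sec:further}

\subsection*{Negative parameters}
The inner product of \cite{LRS} also realizes negative Jack parameters, for instance through the cohomology of a closed surface of genus at least two. Our construction uses a presentation of the algebra by one variable and one relation. It does not cover these cases.

\subsection*{Positivity}
Induction products of the $K_\lambda$ categorify products of Jack functions. Stanley \cite{Sta89} conjectured that the normalized structure constants are polynomials in the Jack parameter with nonnegative coefficients. We have not proved this. The spaces of maps from an induction product to $K_\nu$ have both even and odd parts, so positivity does not follow formally from our results.

\subsection*{Macdonald operators}
The autoequivalence $\nabla$ was defined geometrically. It would be useful to write it as an explicit complex of diagrams in $\cH_B$. That might lead to a proof of Theorem~\ref{theo:jack} that does not use the Hilbert scheme.

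\end{document}
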